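\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{f^{\rm m}}
\newcommand{\la}{\lessapprox}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\title{Large data global solution of the 3D RVM system with cylindrical symmetry: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short physical-space proof of X.~Wang's theorem that large, polynomially decaying, cylindrically symmetric data for the relativistic Vlasov--Maxwell system launch global solutions whose fields grow at most polynomially. If the transverse momenta are at most $Q$, a direct estimate bounds the energies by about $Q^2$. Conversely, if the energies are at most about $Q^2$, a transverse momentum of size $Q$ can change only by about $Q^{23/24}$. The second estimate comes from one integration by parts in time, performed with the velocity of the particle frozen between stopping times.
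\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We study the Cauchy problem for the relativistic Vlasov--Maxwell system
\begin{equation}\label{rvm}
(\textup{RVM})\qquad\left\{\begin{array}{l}
\partial_tf+\hat v\cdot\nabla_xf+(E+\hat v\times B)\cdot\nabla_vf=0,\\[2pt]
\nabla\cdot E=4\pi\int_{\R^3}f\,dv,\qquad\nabla\cdot B=0,\\[2pt]
\partial_tE=\nabla\times B-4\pi\int_{\R^3}\hat vf\,dv,\qquad\partial_tB=-\nabla\times E,
\end{array}\right.
\end{equation}
where $x,v\in\R^3$, $f\ge0$, $\hat v=v/\langle v\rangle$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. Our aim is a new proof of the main theorem of Wang's two papers \cite{W1,W2}.

\begin{theorem}\label{main}
Let $s\ge6$ be an integer and $N_0=10^{10}$. Suppose that $E_0,B_0\in H^s(\R^3)$ and $f_0\ge0$ satisfy the two divergence equations in \eqref{rvm}, that
\begin{equation}\label{data}
\sum_{|\alpha|\le s}\big\|(1+|x|+|v|)^{N_0}\nabla^\alpha_{x,v}f_0\big\|_{L^2_{x,v}}<\infty,
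\end{equation}
and that for every rotation $R$ about the $x_3$-axis
\[
f_0(Rx,Rv)=f_0(x,v),\qquad E_0(Rx)=RE_0(x),\qquad B_0(Rx)=RB_0(x).
\]
Then \eqref{rvm} has a global solution with $(f,E,B)(t)\in H^s(\R^6)\times H^s(\R^3)\times H^s(\R^3)$, and for a constant $C$ depending only on the data
\[
\|E(t)\|_{L^\infty}+\|B(t)\|_{L^\infty}\le C(1+|t|)^{2\cdot10^7}.
\]
\end{theorem}

Wang's proof combines frequency-localized pointwise estimates \cite{W2} with an iterative smoothing scheme \cite{W1} that descends from Klainerman--Staffilani \cite{KS}. More recently, OpenAI \cite{OAI} proved global existence without symmetry for smooth data with $f_0$ compactly supported. That argument bounds the time needed to double the largest momentum $P$ from below by $c/\log P$. It does not treat the data \eqref{data} and does not give polynomial growth.

We use no result of \cite{W1,W2,OAI}; the ideas borrowed from them are listed in subsection \ref{ingredients}. The frequency-localized estimates of \cite{W2} are bypassed, not reproved. Two published results are quoted: the local theory of Luk--Strain and the representation formula of Glassey--Strauss.

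In the remainder of this section we fix notation, state the three estimates that imply Theorem \ref{main}, explain the ideas, and outline the paper.

\subsection{Notation and preliminaries}

\subsubsection{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the data, $A\sim B$ if $A\lesssim B\lesssim A$, and $A\ll B$ if $A\le cB$ with $c$ sufficiently small. We put $\xi_\perp=(\xi_1,\xi_2)$ for $\xi\in\R^3$, $U=(E,B)$, $q=\langle v\rangle$ and $u=\hat v$. By the symmetry $(t,v,B)\mapsto(-t,-v,-B)$ it suffices to consider $t\ge0$.

\subsubsection{Local solutions and characteristics}
The following is a special case of \cite[Theorem 1.4, Remark 1.5, Theorem 3.1]{LS2}.

\begin{theorem}[Luk--Strain]\label{local}
Let $s\ge4$. Suppose that the data satisfy the divergence equations, $f_0\ge0$, $U_0\in H^s$, $q^{3/2}\log(1+q)\nabla^\alpha f_0\in L^2$ for $|\alpha|\le s$, and $|\nabla^\alpha f_0|\lesssim q^{-7}$ for $|\alpha|\le2$. Then there is a unique solution on a maximal interval $[0,T_*)$ with these Sobolev norms locally bounded in time. If $T_*<\infty$, then $U$ is unbounded on $[0,T_*)\times\R^3$.
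\end{theorem}

By \eqref{data} and the embedding $H^4(\R^6)\subset L^\infty$,
\begin{equation}\label{decay}
|\nabla^\alpha f_0(z)|\lesssim\langle z\rangle^{-N_0},\qquad z=(x_0,v_0),\quad|\alpha|\le2.
\end{equation}
So Theorem \ref{local} applies. The solution is $C^1$, the map $t\mapsto U(t)\in L^\infty$ is continuous, and by uniqueness the solution is cylindrically symmetric. The characteristics solve
\[
X'=\hat V,\qquad V'=E(t,X)+\hat V\times B(t,X).
\]
Their initial value $z$ is called the \emph{label}. The flow preserves volume and transports $f$, so $f\lesssim1$.

\subsubsection{Conservation laws}
The energy density and its flux,
\[
\cH=\tfrac12|U|^2+4\pi\int qf\,dv,\qquad\cS=E\times B+4\pi\int quf\,dv,
\]
satisfy $\partial_t\cH+\nabla\cdot\cS=0$. For a unit vector $n$,
\begin{equation}\label{flux}
\cH-n\cdot\cS=\tfrac12|E+n\times B|^2+\tfrac12(n\cdot B)^2+4\pi\int q(1-n\cdot u)f\,dv\ge0.
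\end{equation}

\begin{lemma}
For $t<T_*$, $x\in\R^3$ and every interval $A\subset\R$,
\begin{gather}
\int\cH(t,y)\,dy\lesssim1,\qquad\int_{|x-y|<t}\Big(\cH-\frac{x-y}{|x-y|}\cdot\cS\Big)(t-|x-y|,y)\,dy\lesssim1,\label{cone}\\
\int_0^t\!\int\mathbf 1_A(\tau\mp y_3)\,(\cH\mp\cS_3)(\tau,y)\,dy\,d\tau\lesssim|A|.\label{slab}
\end{gather}
Moreover, let $2\pi\Psi(t,x)$ be the integral of $B_3(t,\cdot)$ over the disc $\{|y_\perp|\le|x_\perp|,\ y_3=x_3\}$. Then
\begin{equation}\label{angular}
(X\times V)_3+\Psi(t,X)\quad\text{is constant along each characteristic.}
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{cone}, integrate the energy identity over a time slab and over a solid backward cone. For \eqref{slab}, multiply it by $\zeta(\tau\mp y_3)$, where $\zeta'=\mathbf1_A$ and $|\zeta|\le|A|$, and integrate.

In cylindrical coordinates $(\rho,\gamma,x_3)$, Maxwell's equations and the symmetry give $\partial_t\Psi=-\rho E_\gamma$, $\partial_\rho\Psi=\rho B_3$ and $\partial_3\Psi=-\rho B_\rho$. On the other hand, $(X\times V)_3'=\rho(E_\gamma+\hat V_3B_\rho-\hat V_\rho B_3)$. Adding the two derivatives gives \eqref{angular}.
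\end{proof}

\subsubsection{The majority set and the bootstrap assumption}
Fix $T\ge1$. Let $C_0$ be a large constant depending only on the data, and put
\[
L=C_0T,\qquad Q=L^{10^6},\qquad P=L^{10}Q^2.
\]
Implicit constants never depend on $C_0$ or $T$. Labels with $|z|\le L$ form the \emph{majority set}, and $\fm$ is the part of $f$ that they carry. Until section \ref{final} we work on an interval $[0,t_*]$, with $t_*\le T$ and $t_*<T_*$, on which
\begin{equation}\label{boot}
\|U(t)\|_{L^\infty}\le Q^{20},\qquad\text{and}\qquad|V_\perp(t)|\le Q,\quad\langle V(t)\rangle\le P\quad\text{for all majority labels.}
\end{equation}

We write $A\la B$ if $A\lesssim L^CB$ with $C$ absolute. Powers of $L$ arise only from $T\le L$, $\log Q\lesssim L$, $P=L^{10}Q^2$, a factor $L^5$ in \eqref{psi}, and a factor $L^2$ in Lemma \ref{R1}. Each enters an estimate only a few times, and $C\le1000$ throughout. For comparison, $Q^{1/24}>L^{40000}$.

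\subsection{Main results}
Under the assumption \eqref{boot}, and for $C_0$ large, the following hold on $[0,t_*]$.

\begin{proposition}\label{propU}
$\|U(t)\|_{L^\infty}\le Q^{20}/2$.
\end{proposition}

\begin{proposition}\label{propP}
$\langle V(t)\rangle\le P/2$ for all majority labels.
\end{proposition}

\begin{proposition}\label{propQ}
$|V_\perp(t)|\le3Q/4$ for all majority labels.
\end{proposition}

The first two are proved in section \ref{rough}. The third is the heart of the matter, and its proof is completed in section \ref{final}.

\subsection{Main ingredients of the proof}\label{ingredients}
We call the particle whose momentum is estimated the \emph{receiver}, and the particles on its backward light cone the \emph{sources}. Let $\theta$ and $\phi$ be, roughly, the angles that the connecting light ray makes with the velocities of the source and of the receiver. The force is most singular when $\theta\ll\phi$.

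The following ideas come from earlier work.
\begin{itemize}
\item From Wang \cite{W1,W2}: the majority set, the separate bootstraps for transverse and total momentum, and the use of rotations to gain away from the axis.
\item From OpenAI \cite{OAI}: the decomposition by source energy, distance, $\theta$ and $\phi$; the form of the kernel bounds in Lemma \ref{kernel}; and, most importantly, the observation that for $\theta\ll\phi$ the force of a single source is a time derivative up to milder terms.
\item From Luk--Strain \cite{LS1}: the role of the cone flux, and the fact that a planar projection of the momentum controls the rest. Proposition \ref{propP} is a quantitative statement of this kind.
\item The changes of variables in Lemma \ref{change} appear in Lazarovici \cite{Laz} and Pallard \cite{Pal}. The classical law \eqref{angular} plays the role that the conserved momentum plays in Glassey--Schaeffer \cite{GSch}. Iterating the wave kernel, as in the proof of Proposition \ref{propU}, is a standard device.
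\end{itemize}

The simplification has two sources.
\begin{enumerate}
\item[(i)] \emph{Freezing the receiver.} Integration by parts in time normally produces the acceleration of the receiver. Controlling that term is the purpose of the iteration in \cite{W1} and a main task of \cite{OAI}. We instead freeze the velocity in the primitive, and update it whenever the momentum has moved by slightly more than the size of the primitive. The boundary terms are then absorbed, and the remaining error is the absolute force times a small factor.
\item[(ii)] \emph{A space-time bound from symmetry.} A receiver with transverse momentum $Q$ moves away from the axis at a definite speed. Rotating the energy bounds on time slices and null slabs then controls both the particles and the field near it (Lemma \ref{rotate}). This replaces all tracking of source trajectories. It is strong enough to work with $P\approx Q^2$, where the energy estimate needs no cancellation.
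\end{enumerate}

\subsection{Table of notation and outline}
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
Notation&Meaning&Defined in\\\hline
$u,\ q$&velocity and energy of a source&Section 1\\
$a,\ w$&velocity and energy of the receiver&Section \ref{GS}\\
$r,\ n$&length and direction of the light ray&Section \ref{GS}\\
$\lambda=\theta^2,\ \Lambda=\phi^2$&$1-n\cdot u$ and $1-n\cdot a$&Section \ref{GS}\\
$\delta,\ m,\ \nu$&$Q/w(t_0)$, $\delta+\phi$ and $\delta+|n_\perp|$&Section \ref{freeze}\\
$p,\ h,\ k$&sizes of $q$ and $r$; $k=\min\{Q,p(\theta+\phi)\}$&Section \ref{freeze}\\
$\psi$&accuracy of the frozen velocity&\eqref{psi}\\\hline
\end{tabular}
\end{center}
Section \ref{GS} records the representation of the force, and section \ref{rough} contains the estimates that need no cancellation. Section \ref{freeze} reduces Proposition \ref{propQ} to three positive integrals, which are bounded in section \ref{remainder}. Section \ref{final} concludes.

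\section{The Glassey--Strauss representation along a characteristic}\label{GS}

Given $(t,x)$, and $y$ with $0<|x-y|<t$, put
\[
r=|x-y|,\qquad\tau=t-r,\qquad n=\frac{x-y}r,\qquad\lambda=\theta^2=1-n\cdot u.
\]
Integrals in $dy$ are taken over $|x-y|<t$, with $f,E,B$ evaluated at $(\tau,y)$. Let $K=E+u\times B$, and let $\dot u=q^{-1}(K-u(u\cdot K))$ be the acceleration of the source. The formula of Glassey--Strauss \cite{GS} (see \cite[Section 4]{LS2} for data without compact support) reads
\begin{equation}\label{rep}
U(t,x)=U_{\rm data}+\iint(\sE,n\times\sE)\,\lambda f\,dv\,dy,\qquad
\sE=\frac{n-u}{q^2\lambda^3r^2}+\frac{(n-u)(n\cdot\dot u)-\lambda\dot u}{\lambda^3r}.
\end{equation}
Here $U_{\rm data}$ is the free wave with the Cauchy data of $U$, plus a term $t\int_{\mathbb S^2}\int O(q^2)f_0(x-tn,v)\,dv\,dn$. Hence $|U_{\rm data}|\lesssim T$, by Kirchhoff's formula and \eqref{decay}.

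When $x=X(t)$ lies on a characteristic, the receiver, we write
\[
w=\langle V(t)\rangle,\qquad a=\hat V(t),\qquad\Lambda=\phi^2=1-n\cdot a.
\]
The kernel of the Lorentz force on the receiver is
\[
\sF=\sE+a\times(n\times\sE)=\Lambda\sE+n(a\cdot\sE).
\]
We shall constantly use the identities
\begin{equation}\label{angles}
2\theta^2=|n-u|^2+q^{-2},\qquad2\phi^2=|n-a|^2+w^{-2}.
\end{equation}
They give $|n-u|+q^{-1}\lesssim\theta$ and $|n-a|+w^{-1}\lesssim\phi$.

\begin{lemma}\label{kernel}
Put
\[
G=|E+n\times B|+|n\cdot B|,\qquad\kappa=|\dot u|+\frac{|n\cdot\dot u|}\theta,\qquad\cK=\frac1{q^2\theta^3r^2}+\frac\kappa{\theta^2r}.
\]
Then, for every $\xi\in\R^3$,
\begin{gather}
\kappa\lesssim\frac{G+\theta^2|B|}q,\qquad\lambda|\sE|\lesssim\cK\lesssim q\Big(\frac1{r^2}+\frac{|U|}r\Big),\label{kappa}\\
\lambda|\xi\cdot\sE|\lesssim\frac{|\xi\cdot n|}{(q\theta r)^2}+|\xi\times n|\,\cK.\label{xiE}
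\end{gather}
\end{lemma}

\begin{proof}
Write $u-n=-\lambda n+\eta$ with $\eta\perp n$ and $|\eta|\lesssim\theta$. Since $K=(E+n\times B)+(u-n)\times B$, the part of $K$ orthogonal to $n$ is $O(G+\theta^2|B|)$. Also $n\cdot K=O(G+\theta|B|)$ and $(u-n)\cdot K=O(\theta G)$, so $u\cdot K=O(G+\theta|B|)$. Therefore the part of $q\dot u$ orthogonal to $n$ is $O(G+\theta^2|B|)$, while
\[
q\,n\cdot\dot u=(n-u)\cdot K+\lambda\,u\cdot K=O(\theta G+\theta^3|B|).
\]
This bounds $\kappa$. The rest of \eqref{kappa} follows from \eqref{angles}. For \eqref{xiE}, note that the second term of $\sE$ is orthogonal to $n$, and that $n\cdot(n-u)=\lambda$.
\end{proof}

By \eqref{flux} and \eqref{cone}, on every backward cone
\begin{equation}\label{coneG}
\int G^2\,dy+\iint q\theta^2f\,dv\,dy\lesssim1.
\end{equation}

\begin{lemma}\label{change}
\textup{(i)} For fixed $(t,x)$, the map that sends $(y,v)$ to the label of the characteristic through $(\tau,y,v)$ is a bijection onto $\{|x-x_0|<t\}$, up to null sets. It satisfies $\lambda f\,dy\,dv=f_0(z)\,dz$.

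\textup{(ii)} Along any receiver,
\begin{equation}\label{slices}
\int_0^{t_*}\!\int\phi^2\,\cH\,dy\,dt\lesssim T.
\end{equation}
\end{lemma}

\begin{proof}
(i) Along a characteristic, $\tau+|x-y(\tau)|$ is strictly increasing, which gives the bijection. The inverse flow at a fixed time preserves volume. Letting that time depend on $y$, with $\nabla_y\tau=n$, multiplies its differential by ${\rm Id}-(u,K)\otimes(n,0)$, whose determinant is $\lambda$.

(ii) For fixed $y$, the function $\tau=t-|X(t)-y|$ has $\partial_t\tau=\phi^2>0$. Change variables and use \eqref{cone}.
\end{proof}

\section{Rough estimates for the field and the energy}\label{rough}

\subsection{The tail part}
If $|z|>L$, then \eqref{boot} gives $\langle V(t)\rangle\lesssim Q^{21}|z|$. Since $L^{N_0}=Q^{10^4}$, the decay \eqref{decay} yields
\begin{equation}\label{tail}
0\le f-\fm\lesssim L^{10-N_0}(Q^{21}/q)^{10}\lesssim Q^{-100}q^{-10}.
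\end{equation}
By \eqref{kappa} and \eqref{boot}, the contribution of $f-\fm$ to \eqref{rep} is $O(1)$. Hence every receiver satisfies
\begin{equation}\label{force}
V'=O(T)+\iint\sF\,\lambda\fm\,dv\,dy,\qquad w'=O(T)+\iint(a\cdot\sE)\,\lambda\fm\,dv\,dy.
\end{equation}
On the support of $\fm$ we have $q\le P$ and $|v_\perp|\le Q$.

\subsection{Proof of Proposition \ref{propU}}
Let $\mathcal Wg(t,x)=\int r^{-1}g(\tau,y)\,dy=4\pi\Box^{-1}g$. By \eqref{boot} and \eqref{tail}, $\int qf\,dv\lesssim P^4$. So \eqref{rep} and \eqref{kappa} give
\[
|U|\lesssim P^4T+P^4\,\mathcal W|U|.
\]
We substitute this inequality into itself once. We have $\mathcal W1\lesssim T^2$. The retarded kernel of $\Box^{-2}$ is $(8\pi)^{-1}\mathbf 1_{|x|<t}$, so $\mathcal W^2|U|\lesssim T^{5/2}$ by Cauchy--Schwarz and \eqref{cone}. Thus $|U|\lesssim P^8T^3\le L^{83}Q^{16}$, which proves the proposition. \qed

\subsection{Proof of Proposition \ref{propP}}
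Consider a majority receiver during a time interval on which $w\ge P/4$. Split the second integral in \eqref{force} into $O(\log^2Q)$ pieces on which $q\sim p$ and $\theta$ have fixed dyadic sizes. Put $\beta=\min\{1,\theta+Q/p\}$.

On such a piece $|n_\perp|+|a_\perp|\lesssim\beta$. Hence $n$ ranges over a set of area $O(\beta^2)$, and $|a\times n|\lesssim\min\{\beta,\phi\}$. By Lemma \ref{kernel},
\begin{equation}\label{work}
\lambda|a\cdot\sE|\lesssim\frac\beta{p^2\theta^3r^2}+\frac{\beta G}{p\theta^2r}+\frac{\phi|B|}{pr}.
\end{equation}
For fixed $y$, the momenta satisfy $|v|\lesssim p$, $|v\times n|\lesssim p\theta$ and $|v_\perp|\le Q$. So they fill a volume $O(\sigma)$, where $\sigma=p\min\{p\theta,Q\}^2$. Note that $\sigma\le pQ^2$ and $\sigma\beta^2\lesssim p\theta^2Q^2$.

At a fixed time, the first term of \eqref{work} contributes $O(T\sigma\beta^3p^{-2}\theta^{-3})=O(TQ^2)$. By Cauchy--Schwarz and \eqref{coneG}, the second contributes $O(T^{1/2}\sigma\beta^2p^{-1}\theta^{-2})=O(T^{1/2}Q^2)$. By \eqref{slices}, the time integral of the third is at most a constant times
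\[
\frac\sigma p\Big(\iint\phi^2|B|^2\,dy\,dt\Big)^{1/2}\Big(\iint\frac{dy\,dt}{r^2}\Big)^{1/2}\lesssim T^{3/2}Q^2.
\]
So $w$ changes on the interval by $O(T^2Q^2\log^2Q)=O(L^4Q^2)$, which is less than $P/4$. Since $w(0)<P/4$, the proposition follows. \qed

\section{Integration by parts with a frozen receiver}\label{freeze}

\subsection{Setting}
Throughout sections \ref{freeze} and \ref{remainder} we fix a majority receiver and a time $t_0$ with $|V_\perp(t_0)|=Q/2$. We assume $V_3(t_0)\ge0$; otherwise replace $e_3$ by $-e_3$ and use the other sign in \eqref{slab}. Put
\[
\delta=\frac Q{w(t_0)},\qquad\|\xi\|=|\xi_\perp|+\delta|\xi_3|,\qquad m=\delta+\phi,\qquad\nu=\delta+|n_\perp|.
\]
Then $\delta\le2$ and $\delta^{-1}\la Q$. Let $J=[t_0,t_1]\subset[0,t_*]$ be an interval on which
\begin{equation}\label{J}
\|V(t)-V(t_0)\|\le Q/10.
\end{equation}
On $J$ we have $|V-V(t_0)|\le w(t_0)/5$ and $|V_\perp|\sim Q$. Consequently,
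\begin{equation}\label{geom}
w\sim Q/\delta,\qquad|a_\perp|\sim\delta,\qquad1-a_3\lesssim\delta^2,\qquad|n-e_3|\lesssim m,\qquad\|n\|\le\nu\lesssim m.
\end{equation}
The component of $a$ in the direction of $V_\perp(t_0)$ is $\gtrsim\delta$ on $J$. So there is $t^\sharp\in J$ such that
\begin{equation}\label{leave}
|X_\perp(t)|\gtrsim\delta|t-t^\sharp|,\qquad t\in J.
\end{equation}

A \emph{cell} is a measurable set of points $(t,y,v)$, with $t\in J$ and $\fm(\tau,y,v)>0$, on which $q\sim p$, $r\sim h$, $\theta$ and $\phi$ have fixed dyadic sizes. We denote the last two sizes by $\theta$ and $\phi$ as well. Let $\varrho(t,y)$ be the integral of $\fm$ over the $v$-section of the cell, and put
\[
k=\min\{Q,\ p(\theta+\phi)\}.
\]

\begin{lemma}\label{cells}
In a nonempty cell, $p\lesssim Q/\delta$ if $\theta+\phi\ll\delta$. In all cases,
\begin{gather}
k\lesssim\frac{Q(\theta+\phi)}{\delta+\theta+\phi},\qquad|n_\perp|\lesssim\theta+\frac Qp\lesssim Q\theta,\label{k}\\
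\varrho\lesssim p\min\{k,p\theta\}^2,\qquad\int\varrho\,dy\lesssim\min\Big\{h^3pk^2\min\{\theta,\phi\}^2,\ \frac1{p\theta^2}\Big\}.\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
We have $|u-a|\lesssim\theta+\phi$. If this is $\ll\delta$, then $|u_\perp|\gtrsim\delta$, and so $p\lesssim Q/\delta$. This gives the first bound in \eqref{k}. The second follows from $|u_\perp|\lesssim Q/p$ and $p\theta\gtrsim1$.

For fixed $t$, the momenta lie in a cylinder of length $O(p)$ and radius $O(k)$, with axis $e_3$ or $a$. For fixed $(t,y)$ they also satisfy $|v\times n|\lesssim p\theta$. For fixed $(t,v)$, the vector $n$ lies in a cap of area $O(\min\{\theta,\phi\}^2)$. Together with \eqref{coneG}, this gives \eqref{mass}.
\end{proof}

\subsection{The reduction}
Define
\begin{equation}\label{psi}
\Delta=L^5Q^{1/3},\qquad\psi=C_1\Delta/w(t_0)\sim L^5\delta Q^{-2/3},
\end{equation}
where $C_1$ is an absolute constant chosen below. Note that $\psi\ll\delta$. The three remainders are
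\[
R_1=\frac m{r^2}\mathbf1_{\theta\le\phi/2},\qquad R_2=\psi\nu\,\cK\,\mathbf1_{\theta\le\phi},\qquad R_3=m\Big(\frac1{(q\theta r)^2}+\frac{\phi\kappa}{\theta^2r}\Big)\mathbf1_{\phi\le20\theta}.
\]

\begin{proposition}\label{reduction}
With $R=R_1+R_2+R_3$,
\[
\|V(t_1)-V(t_0)\|\lesssim\Delta+T^2+\int_J\iint R\,\fm\,dv\,dy\,dt.
\]
\end{proposition}

\begin{proof}
Starting from $t_0$, cut $J$ into consecutive intervals $J'=[t',t'']$, where $t''$ is the first time at which $\|V(t)-V(t')\|=\Delta$, or $t''=t_1$ if there is none. There are finitely many, because $V$ is Lipschitz. On $J'$ put
\[
\tilde a=a(t'),\qquad\tilde\Lambda=\tilde\phi^2=1-n\cdot\tilde a.
\]
On the convex set \eqref{J}, the map $V\mapsto(\hat V,\langle V\rangle^{-1})$ has derivative $O(1/w)$ in $V_\perp$ and $O(\delta/w)$ in $V_3$. By \eqref{angles}, we can therefore choose $C_1$ so that
\begin{equation}\label{close}
|a-\tilde a|\le\psi,\qquad|\phi-\tilde\phi|\le\psi\qquad\text{on }J'.
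\end{equation}

\medskip\noindent\textbf{Step 1.}\quad An identity for a single source.

Fix a source label and follow its intersection with the backward cone of $(t,X(t))$. Primes denote $d/dt$. We discard the null set of labels whose paths meet the receiver. Differentiating $rn=X(t)-y(\tau)$ and $r=t-\tau$ gives
\[
\tau'=\frac\Lambda\lambda,\qquad n'=\frac{a-n+\tau'(n-u)}r,\qquad(r\lambda)'=1-a\cdot u-\tau'\big(q^{-2}+r\,n\cdot\dot u\big).
\]
For $b=(n-u)/(r\lambda)$ it follows that
\[
b'=\Lambda\sE-\frac\Gamma\lambda,\qquad\text{where}\quad\Gamma=\frac1{r^2}\Big(n-a+\frac{a\cdot(n-u)}\lambda\,(n-u)\Big).
\]
Our primitive is $\Pi=b+n(\tilde a\cdot b)/\tilde\Lambda$. Since $\tilde a$ is constant on $J'$,
\begin{equation}\label{identity}
\sF-\Pi'=n\,(\xi\cdot\sE)+\frac1\lambda\Big(\Gamma+n\frac{\tilde a\cdot\Gamma}{\tilde\Lambda}\Big)-(\tilde a\cdot b)\Big(\frac n{\tilde\Lambda}\Big)',\qquad\xi=a-\frac\Lambda{\tilde\Lambda}\tilde a.
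\end{equation}

\medskip\noindent\textbf{Step 2.}\quad The error terms.

Let $\chi=\chi_0\big((\lambda+\psi^2)/\tilde\Lambda\big)$, where $\chi_0$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,1/100]$ and vanishes on $[1/50,\infty)$. We claim that
\begin{equation}\label{claim}
\lambda\,\|\sF-(\chi\Pi)'\|\lesssim R,\qquad\lambda\,\|\chi\Pi\|\lesssim\frac{m\theta}{\phi r}\mathbf1_{\theta\le\phi/2}.
\end{equation}
To prove this, write $\sF-(\chi\Pi)'=\chi(\sF-\Pi')+(1-\chi)\sF-\chi'\Pi$.

\emph{The term $\chi(\sF-\Pi')$.} On the support of $\chi$, \eqref{close} gives $\phi\sim\tilde\phi$, $\theta\le\phi/2$ and $\psi\le\phi$. Hence
\[
|a\cdot(n-u)|+|\tilde a\cdot(n-u)|\lesssim\theta\phi,\qquad\lambda|b|\lesssim\frac\theta r,\qquad\lambda|\tilde a\cdot b|\lesssim\frac{\theta\phi}r.
\]
With $\|n\|\lesssim m$, this proves the second bound in \eqref{claim}. We now estimate the three terms of \eqref{identity}.
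\begin{itemize}
\item We have $|\xi\cdot n|=|1-\Lambda/\tilde\Lambda|\lesssim\psi/\phi$ and $|\xi\times n|\lesssim\psi$. By \eqref{xiE}, $\lambda\|n(\xi\cdot\sE)\|\lesssim\nu\psi\cK=R_2$.
\item We have $|\Gamma|\lesssim\phi/r^2$ and $r^2\,n\cdot\Gamma=\Lambda+a\cdot(n-u)=O(\phi^2)$. So $|\tilde a\cdot\Gamma|\lesssim\phi^2/r^2$, and the second term contributes $O(m/r^2)=O(R_1)$.
\item We have $|n'|\lesssim\phi^2/(\theta r)$ and $n'\perp n$, so $|\tilde\Lambda'|\lesssim\phi^3/(\theta r)$. Thus $\|(n/\tilde\Lambda)'\|\lesssim m/(\theta\phi r)$, and the third term also contributes $O(R_1)$.
\end{itemize}

\emph{The term $(1-\chi)\sF$.} By \eqref{kappa} and \eqref{xiE}, everywhere
\begin{equation}\label{direct}
\lambda\|\sF\|\lesssim m\big((q\theta r)^{-2}+\phi\cK\big).
\end{equation}
On the support of $1-\chi$ we have $\phi\le10\theta+11\psi$. If $\phi\le20\theta$, the right side of \eqref{direct} is $O(R_3)$. Otherwise $\theta\le\phi\le22\psi$, so $m\sim\delta\le\nu$ and the right side is $O(R_2)$.

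\emph{The term $\chi'\Pi$.} This term is supported in both of the regions above. From $\lambda'=-n'\cdot(u-n)-\tau'\,n\cdot\dot u$ we get $|\lambda'|\lesssim\phi^2(1/r+\kappa/\theta)$. Hence $|\chi'|\lesssim\phi/(\theta r)+\kappa/\theta$, and
\[
\lambda\|\chi'\Pi\|\lesssim\frac m{r^2}+\frac{m\kappa}{\phi r}\lesssim R_1+m\phi\cK\lesssim R.
\]
This proves \eqref{claim}.

\medskip\noindent\textbf{Step 3.}\quad The boundary terms.

Fix $t\in J'$ and a cell with $\theta\lesssim\phi$. Interpolate the two bounds on $\int\varrho\,dy$ in \eqref{mass} with weights $1/3$ and $2/3$. Using $k\lesssim p\phi$ and $k\lesssim Q\phi/m$, we obtain
\[
\frac{m\theta}{\phi h}\int\varrho\,dy\lesssim\frac m\phi\,k^{2/3}\Big(\frac\theta p\Big)^{1/3}\lesssim m\Big(\frac k\phi\Big)^{1/3}\lesssim Q^{1/3}.
\]
The region $r\le Q^{-50}$ contributes $O(1)$, and the rest is covered by $O(\log^4Q)$ cells. By \eqref{claim} and Lemma \ref{change}(i), the integral of $\|\chi\Pi\|f_0$ over the majority labels on the cone is therefore $O(Q^{1/3}\log^4Q)$.

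The function $t-|X(t)-x_0|$ is increasing, so a label enters the cone at most once and never leaves it. At entry, $\tau=0$ and $r=t\ge|X(0)-x_0|/2$. So at that moment $\|\chi\Pi\|\lesssim\langle v_0\rangle^2/|X(0)-x_0|$, and the integral of this bound against $f_0\,dz$ is $O(1)$ by \eqref{decay}.

\medskip\noindent\textbf{Step 4.}\quad Absorption.

Write the first formula of \eqref{force} as an integral over labels, and integrate over $J'$ for each label. For $C_0$ large, the boundary terms of Step 3 add up to at most $\Delta/2$. By \eqref{claim},
\[
\|V(t'')-V(t')\|\le\frac\Delta2+C\int_{J'}\Big(T+\iint R\,\fm\,dv\,dy\Big)dt.
\]
On every interval except possibly the last, the left side equals $\Delta$, so the term $\Delta/2$ can be absorbed. On the last interval the left side is at most $\Delta$. Summing over the intervals proves the proposition.
\end{proof}

\section{Estimates of the remainders}\label{remainder}

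\begin{proposition}\label{remprop}
$\displaystyle\int_J\iint R\,\fm\,dv\,dy\,dt\la Q^{23/24}$.
\end{proposition}

By \eqref{kappa} and \eqref{boot}, $R\lesssim P(r^{-2}+Q^{20}r^{-1})$, and $\int\fm\,dv\lesssim P^3$. So the regions $r\le Q^{-50}$ and $|t-t^\sharp|\le Q^{-50}$ contribute $O(1)$. We cover the rest by $O(\log^5Q)$ cells on which, in addition, $I\le|t-t^\sharp|\le2I$ for some dyadic $I\le T$. It suffices to estimate the contribution of one such cell, intersected with the support of $R_i$. Proposition \ref{remprop} will thus follow from Lemmas \ref{R1}, \ref{R2} and \ref{R3}.

\subsection{Space-time bounds on a cell}
Let $\mathcal D=\{(t,y):\varrho>0\}$. Integrating over $\mathcal D$ with respect to $dy\,dt$, put
\[
N=\iint\varrho,\qquad M=\iint\varrho^2,\qquad\cG=\iint G^2,\qquad\cB=\iint|B|^2.
\]
Let $Z$ be the integral of $\kappa\theta^{-2}r^{-1}\fm$ over the cell. By \eqref{kappa} and Cauchy--Schwarz,
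\begin{equation}\label{Z}
Z\lesssim Z_G+Z_B,\qquad Z_G=\frac{(M\cG)^{1/2}}{p\theta^2h},\qquad Z_B=\frac{(M\cB)^{1/2}}{ph}.
\end{equation}
From \eqref{coneG}, \eqref{slices} and \eqref{mass},
\begin{equation}\label{basic}
\cG\lesssim I,\qquad\cB\la\frac1{\phi^2},\qquad N\la\frac1{p(\theta+\phi)^2},\qquad N\lesssim Ih^3pk^2\min\{\theta,\phi\}^2.
\end{equation}
Interpolating the last two bounds with weights $1/3$ and $2/3$ gives
\begin{equation}\label{interp}
N/h^2\la p^{1/3}k^{4/3}\min\{\theta,\phi\}^{4/3}(\theta+\phi)^{-2/3}.
\end{equation}

The next lemma and \eqref{angular} are the only places where the symmetry is used.

\begin{lemma}\label{rotate}
Suppose that $|n_\perp|\lesssim\nu_0$ on the cell, and let $g=\min\{1,h\nu_0/(\delta I)\}$. Then
\begin{gather}
\cG+\cB+pN\lesssim\phi^{-2}g\,(I+h),\label{rot1}\\
\iint_{\mathcal D}\int q(1-u_3)f\,dv\,dy\,dt\lesssim\phi^{-2}g\,(\delta^2I+hm^2).\label{rot2}
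\end{gather}
One may take $\nu_0=m$ or $\nu_0=Q\theta$.
\end{lemma}

\begin{proof}
The last statement follows from \eqref{geom} and \eqref{k}. Describe $y$ by $\rho=|y_\perp|$, by $y_3$, and by the angle $\gamma\in[-\pi,\pi]$ from $X_\perp(t)$ to $y_\perp$. On $\mathcal D$ we have $|X_\perp-y_\perp|\lesssim h\nu_0$, and $|X_\perp|\gtrsim\delta I$ by \eqref{leave}. Hence $|\gamma|\lesssim g$.

Fix $(\rho,\gamma,y_3)$. Then $\partial_t\tau=1-n\cdot a^\flat$, where $a^\flat$ is $a$ with its azimuthal component at $X(t)$ removed. Since $|a-a^\flat|^2=|a|^2-|a^\flat|^2$,
\[
2\Lambda=|n-a|^2+1-|a|^2\le2|n-a^\flat|^2+2|a-a^\flat|^2+1-|a|^2\le2\big(|n-a^\flat|^2+1-|a^\flat|^2\big)=4\,\partial_t\tau.
\]
Change variables from $t$ to $\tau$ on each side of $t^\sharp$, and then integrate in $\gamma$. For every rotation-invariant $H\ge0$ we obtain
\[
\iint_{\mathcal D}\phi^2H(\tau,y)\,dy\,dt\lesssim g\int_0^{t_*}\!\int_{\R^3}H(\tau,y)\,dy\,d\tau.
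\]

On $\mathcal D$, the time $\tau$ lies in an interval $A_1$ of length $O(I+h)$. By \eqref{geom}, the quantity
\[
\tau-y_3=t-X_3(t)-r(1-n_3)
\]
lies in an interval $A_2$ of length $O(\delta^2I+hm^2)$. Take first $H=\mathbf1_{A_1}(\tau)\,\cH$ and then $H=\mathbf 1_{A_2}(\tau-y_3)(\cH-\cS_3)$, and apply \eqref{cone}, \eqref{slab} and \eqref{flux}.
\end{proof}

\subsection{The geometric remainder}
\begin{lemma}\label{R1}
The contribution of $R_1$ is $\la Q^{2/3}$.
\end{lemma}

\begin{proof}
We must bound $mN/h^2$ for a cell on which $\theta\le\phi/2$. Take $\nu_0=m$. We first show that
\begin{equation}\label{N1}
\frac N{h^2}\lesssim\frac{g(\delta^2I+hm^2)}{h^2p\phi^2m^2}\lesssim\frac1{hp\phi^2}\Big(\frac\delta m+g\Big).
\end{equation}
If $\phi\lesssim\delta$, the first inequality is \eqref{rot1}. If $\phi\gg\delta$, then \eqref{angles} gives
\[
|u-e_3|\ge|n-a|-|n-u|-|a-e_3|\gtrsim\phi.
\]
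So $1-u_3\gtrsim m^2$, and the first inequality follows from \eqref{rot2}. The second uses $gI\le hm/\delta$.

\medskip\noindent\textbf{Case 1.}\quad $g\ll\delta/m$.

Then $hm\ll\delta I$, so $|y_\perp|\gtrsim\delta I$ on the cell. For majority labels, the constant in \eqref{angular} is $O(L^2)$. Hence, at a given $(\tau,y)$, the momenta lie in a slab of width $O(L^2/(\delta I))$. They also lie in a cylinder of length $O(p)$ and radius $O(k)$, whose plane sections have area $O(pk)$. So $\varrho\la pk/(\delta I)$, and
\[
N/h^2\lesssim Ih\phi^2\sup\varrho\la hpk\phi^2/\delta.
\]
The geometric mean of this bound and \eqref{N1} gives $mN/h^2\la(km)^{1/2}\lesssim Q^{1/2}$.

\medskip\noindent\textbf{Case 2.}\quad $g\gtrsim\delta/m$.

By \eqref{N1}, the definition of $g$, and \eqref{basic}, $N/h^2$ is at most a constant times each of
\[
\frac1{hp\phi^2},\qquad\frac m{\delta Ip\phi^2},\qquad Ihpk^2\phi^2.
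\]
Take their geometric mean, and use $k\lesssim p\phi$ and $k\lesssim Q\phi/m$. This gives
\[
\frac N{h^2}\lesssim\Big(\frac{k^2m}{\delta p\phi^2}\Big)^{1/3}\lesssim\Big(\frac Q\delta\Big)^{1/3}\la Q^{2/3}.\qedhere
\]
\end{proof}

\subsection{The freezing error}
\begin{lemma}\label{R2}
The contribution of $R_2$ is $\la Q^{23/24}$.
\end{lemma}

\begin{proof}
Here $\theta\lesssim\phi$, so $k\lesssim Q\phi/m$. Also $\psi\la\delta Q^{-2/3}$. By \eqref{interp} and $p\theta\gtrsim1$, the first term of $\cK$ contributes
\[
\frac{\psi mN}{p^2\theta^3h^2}\la\psi\,m\,k^{4/3}\phi^{-2/3}\lesssim\psi Q^{4/3}\la Q^{2/3}.
\]
It remains to bound $\psi\nu Z$, where $\nu$ now denotes its supremum over the cell. Since $M\lesssim p^3\theta^2N$, \eqref{Z} gives
\[
Z\lesssim\frac{(pN)^{1/2}(\cG+\theta^4\cB)^{1/2}}{\theta h}.
\]
We estimate this in two ways. First, \eqref{basic} gives $\cG+\theta^4\cB\la1$, so by \eqref{interp}
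\begin{equation}\label{Za}
Z\la p^{2/3}\theta^{-1/3}k^{2/3}\phi^{-1/3}.
\end{equation}

Second, apply \eqref{rot1} with $\nu_0=Q\theta$, for which $gI\le hQ\theta/\delta$. If $h\le I$, we get $Z\lesssim Q/(\delta\phi^2)$ at once. If $h\ge I$, we have $pN+\cB\lesssim gh/\phi^2$ and $\cG\lesssim I$, and therefore
\[
Z\lesssim\frac1\phi\Big(\frac Q{\delta\theta}\Big)^{1/2}+\frac\theta{\phi^2}.
\]
Since $\theta^{-1}\lesssim P\la Q^2$, in both cases
\begin{equation}\label{Zb}
\psi\nu Z\la Q^{1/3}\frac m{\phi^2}+Q^{5/6}\frac m\phi.
\end{equation}

\medskip\noindent\textbf{Case 1.}\quad $\phi\gtrsim\delta$.

If $\delta\ge Q^{-5/8}$, then \eqref{Zb} is $\la Q^{1/3}/\delta+Q^{5/6}\lesssim Q^{23/24}$. If $\delta\le Q^{-5/8}$, we use \eqref{Za} together with $k\le Q$, $\nu\lesssim\delta+\theta+Q/p$, $p\theta\gtrsim1$ and $p\la Q^2$:
\[
\psi\nu Z\la\delta^{2/3}\nu\,p^{2/3}\theta^{-1/3}\lesssim\delta^{2/3}\big(\delta p+p^{2/3}+Q\big)\la\delta^{5/3}Q^2+\delta^{2/3}Q^{4/3}\lesssim Q^{23/24}.
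\]

\medskip\noindent\textbf{Case 2.}\quad $\phi\ll\delta$.

If $\phi\ge Q^{-1/8}$, then \eqref{Zb} is $\la Q^{23/24}$. If $\phi\le Q^{-1/8}$, we use \eqref{Za} together with $\nu\lesssim\delta$, $p\lesssim Q/\delta$ and $k\lesssim Q\phi/\delta$:
\[
\psi\nu Z\la\psi\,\delta\,p\,k^{2/3}\phi^{-1/3}\la Q(\delta\phi)^{1/3}\lesssim Q^{23/24}.\qedhere
\]
\end{proof}

\subsection{The region without cancellation}
\begin{lemma}\label{R3}
The contribution of $R_3$ is $\la Q^{8/9}$.
\end{lemma}

\begin{proof}
Here $\phi\lesssim\theta$, so $k\lesssim p\theta$ and $k\lesssim Q\theta/(\delta+\theta)$. By \eqref{interp}, the first term of $R_3$ contributes $mN/(p\theta h)^2\la p^{-1/3}\lesssim1$. It remains to bound $m\phi Z_G$ and $m\phi Z_B$, and again we do so in two ways.

First, $M\lesssim pk^2N$, so \eqref{interp} gives $M^{1/2}/(ph)\la k^{4/3}\phi^{2/3}$. By \eqref{basic} and $m\lesssim\delta+\theta$,
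\begin{equation}\label{Zc}
m\phi Z_G\la\frac{mk^{4/3}\phi^{5/3}}{\theta^2}\lesssim Q^{4/3}\phi\,m^{-1/3},\qquad m\phi Z_B\la Q^{4/3}\phi^{2/3}.
\end{equation}

Second, take $\nu_0=m$ in Lemma \ref{rotate}. Then $g(I+h)\lesssim hm/\delta$ and $g(\delta^2I+hm^2)\lesssim hm^2$. We claim that
\[
M\la p^2\theta^2h/\phi^2.
\]
If $\phi\le\delta$, this follows from $M\lesssim p^3\theta^2N$ and \eqref{rot1}. If $\phi\ge\delta$, then $m\lesssim\theta$. In that case Cauchy--Schwarz and $\int_{q\sim p}(1-u_3)^{-1}dv\lesssim p^3\log(2p)$ give
\[
\varrho^2\la p^2\int q(1-u_3)f\,dv,
\]
and the claim follows from \eqref{rot2}. Since $\cG+\cB\lesssim hm/(\delta\phi^2)$ by \eqref{rot1}, we obtain
\begin{equation}\label{Zd}
m\phi Z_G\la\frac{m^{3/2}}{\delta^{1/2}\theta\phi},\qquad m\phi Z_B\la\frac{m^{3/2}\theta}{\delta^{1/2}\phi}.
\end{equation}

\medskip\noindent\textbf{Case 1.}\quad $\phi\ge\delta$. Then $m\sim\phi$, and \eqref{Zc} and \eqref{Zd} give
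\[
m\phi Z\la\min\big\{Q^{4/3}\phi^{2/3},(\delta\phi)^{-1/2}\big\}\le\big(Q^{4/3}\phi^{2/3}\big)^{3/7}(\delta\phi)^{-2/7}=Q^{4/7}\delta^{-2/7}\la Q^{6/7}.
\]

\medskip\noindent\textbf{Case 2.}\quad $\phi\le\delta$. Then $m\sim\delta$, and the same two estimates give
\[
m\phi Z_G\la\big(Q^{4/3}\phi\,\delta^{-1/3}\big)^{2/3}\big(\delta\phi^{-2}\big)^{1/3}\lesssim Q^{8/9},\qquad
m\phi Z_B\la\big(Q^{4/3}\phi^{2/3}\big)^{3/5}\phi^{-2/5}=Q^{4/5}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{propQ} and Theorem \ref{main}}\label{final}

\begin{proof}[Proof of Proposition \ref{propQ}]
Suppose that a majority characteristic has $|V_\perp|>3Q/4$ at some time in $[0,t_*]$. Since $|V_\perp(0)|\le L$, there is an earlier time $t_0$ with $|V_\perp(t_0)|=Q/2$. There is then a first $t_1\in(t_0,t_*]$ with $\|V(t_1)-V(t_0)\|=Q/10$. The interval $J=[t_0,t_1]$ satisfies \eqref{J}, so Propositions \ref{reduction} and \ref{remprop} give
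\[
Q/10\lesssim L^{1000}Q^{23/24}.
\]
This is false for $C_0$ large, because $Q^{1/24}>L^{40000}$ and $L\ge C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T\ge1$. The inequalities \eqref{boot} hold strictly at $t=0$. The quantities in them are continuous in time, since the majority set is compact. By Propositions \ref{propU}, \ref{propP} and \ref{propQ}, if they hold on $[0,t_*]$, then they hold there strictly. Hence they hold for all $t\le T$ with $t<T_*$. In particular, for these $t$,
\[
\|U(t)\|_{L^\infty}\le Q^{20}=(C_0T)^{2\cdot10^7},
\]
where $C_0$ does not depend on $T$.

If $T_*$ were finite, the choice $T=1+T_*$ would contradict Theorem \ref{local}. So the solution is global, and by Theorem \ref{local} it remains in $H^s$. The choice $T=1+t$ gives the stated polynomial bound.
\end{proof}

\end{document}
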